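\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}

\title{The Complexity of Convex Quadrangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1993, Mitchell asked whether one can efficiently decide if a set of points
in the plane has a convex quadrangulation. We show that this problem is
NP-complete, even if no three points are collinear. Hence, unless P=NP, the
number of Steiner points needed for a convex quadrangulation cannot be
approximated within any factor. A related construction shows that Minimum
Convex Partition is NP-complete for points in general position; the known
hardness proof for that problem depends on collinear points.
\end{abstract}

\section{Introduction}

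Cutting a point set into convex pieces is a standard task in Computational
Geometry. A \emph{convex partition} of a finite set $P$ in the plane is a
connected plane straight-line graph with vertex set $P$ whose bounded faces are
strictly convex polygons that tile the convex hull of $P$. It is a
\emph{convex quadrangulation} if all these faces are quadrilaterals. The set
$P$ is in \emph{general position} if no three of its points are collinear.

Convex quadrilaterals are often preferred to triangles in finite element
methods and in data interpolation. Many point sets, however, have no convex
quadrangulation. Mitchell asked in 1993 for the complexity of recognizing those
that do, and the question has remained open; see \cite{T,SAD,PS}.

We prove that the problem is NP-complete for points in general position. We
also prove that it is NP-hard to find a convex partition of such a set with the
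fewest faces.

Our plan is the one that Fekete~\cite{F} used for MaxMin length triangulations:
show that covering target points by disjoint segments is hard, and then replace
every target by a tiny cluster that forces one of the designated long segments
to appear. Fekete's clusters are pairs of points, and his objective function
does the forcing. Here there is no objective function. Our clusters are flat
convex chains, each of which has to send many thin quadrilaterals to other
chains. The main new observation is that a few well-placed points stop such a
bundle, although they are far too few to absorb it.

\paragraph{Related Work.}
Toussaint~\cite{T} surveys quadrangulations. If the faces need not be convex, a
set in general position can be quadrangulated exactly when its hull has an even
number of vertices~\cite{BT}. Bremner et al.~\cite{BHRS} showed that linearly
many Steiner points are sufficient, and sometimes necessary, for a convex
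quadrangulation; heuristics are studied in~\cite{SAD}. Two hardness results
come close to our problem. Lubiw~\cite{L} proved NP-completeness for polygons
with holes. Pilz and Seara~\cite{PS} proved NP-hardness for red and blue points
when each edge must join different colors. In both cases the input can forbid
edges, which a plain point set cannot do.

For points in general position, Minimum Convex Partition is polynomial if the
number of convex layers is bounded~\cite{FMR}, and it has a
$30/11$-approximation~\cite{KS}. The problem was the subject of the CG
Challenge 2020~\cite{CG}. Grelier~\cite{G} proved it NP-hard when collinear
points and straight angles are allowed, and left the case of general position
open.

Finding non-crossing subgraphs of a drawn graph is hard in many
variants~\cite{KLN}. Two convex chains that face each other form the double
chain of Garc\'ia, Noy, and Tejel~\cite{GNT}. Eppstein~\cite{E} used such
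pairs, inside a polygon with holes, to represent segments that must not cross.

\section{NP-Completeness}

We use a version of {\sc Planar 3SAT} that is NP-complete by
Dahlhaus et al.~\cite{D}: the variable-clause incidence graph is planar, each
clause has two or three variables, and each variable occurs in three clauses,
twice with one sign and once with the other.

Each construction below has a constant number of rounds. In a round we choose a
small parameter, or move points within a fine grid, so as to keep polynomially
many strict inequalities of bounded degree and to avoid polynomially many
lines. This takes polynomial time and yields rational coordinates of polynomial
length.

\subsection{An Auxiliary Problem}

We begin with a relative of Fekete's {\sc Covering by Disjoint Segments}, in
which the targets are the endpoints of the segments.

\begin{problem}
{\sc Covering by Disjoint Edges} (CDE)

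{\bf Given:} A bipartite straight-line graph $G=(V,E)$ of maximum degree three,
with $V$ in general position, such that (a) each edge crosses at most one other
edge, and (b) through each vertex there is a line that has all its neighbors
strictly on one side.

{\bf Wanted:} A set of pairwise disjoint edges that covers $V$.
\end{problem}

\begin{lemma}\label{le:cde}
CDE is NP-complete.
\end{lemma}

\begin{proof}
Membership in NP is clear. Given a formula, compute a plane straight-line
drawing of its incidence graph~\cite{FPP}, and perturb it into general
position.

As in~\cite{F}, variables become even cycles. Surround each variable $x$ by a
small convex polygon whose sides are alternately called \emph{true} and
\emph{false}. Choose it so that the edge from $x$ to a clause leaves through
the interior of a false side if $x$ is unnegated in that clause, and of a true
side otherwise.

Let $\tau$ be a tiny vector that is parallel to no edge of the drawing. For a
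clause drawn at $c$, create the vertices $c$ and $c'=c+\tau$. For each variable
$x$ of the clause, choose a point $p\ne x$ on $cx$ inside the polygon of $x$,
let $p'=p+\tau$, and add the path $c,p,p',c'$. The polygons and these paths
form a bipartite graph. The edge $pp'$ crosses nothing. The edges $cp$ and
$c'p'$ cross the same side of the polygon of $x$; otherwise they can cross only
the first and last edges of other paths of the same clause.

A perfect matching takes either all true or all false sides of each polygon.
For each clause it takes $cp$ and $c'p'$ on one path and the middle edges of
the other paths. It is free of crossings exactly if each chosen path belongs to
a true literal. So disjoint edges can cover all vertices if and only if the
formula is satisfiable.

It remains to enforce (a) and (b). The answer does not change if we replace an
edge by a path of three edges, provided that the middle edge crosses nothing
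and the outer two together inherit the old crossings. Inserting such a middle
edge between any two consecutive crossings gives (a). Next, suppose that a
vertex $c$ with edges $cp,cq,cr$ violates (b), so that its three angles are
less than $\pi$. Replace $cr$ by $c,y,y',r$, where $y$ and $y'$ are close to
$c$, the point $y'$ is on $cr$, and $y$ is in the angle between $cq$ and $cr$.
If the direction of $cy$ is close enough to that of $cq$, then (b) holds at
$c$. Finally, perturb all vertices into general position. Then (b) also holds
at the vertices of degree two.
\end{proof}

\subsection{Hardness of Convex Quadrangulation}

We need two lemmas. The first provides one set of additional points that can
complete every solution of a CDE instance.

\begin{lemma}\label{le:fill}
For a CDE instance $G=(V,E)$ with $m$ vertices we can compute $\rho_0>0$ with
the following property. Let $B$ be a finite set of points of the form
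$v+\rho(w-v)$, where $v,w\in V$ are distinct and nonadjacent and
$0<\rho<\rho_0$. Then we can compute a set $X\supseteq V\cup B$ of at most
$17(7m+|B|+3)$ points, with $V\cup B$ in the interior of its hull, such that
every set of disjoint edges of $G$ extends to a convex quadrangulation of $X$.
All edges of this quadrangulation with both ends in $V$ belong to $G$. These
properties survive a small perturbation of $X\setminus(V\cup B)$.
\end{lemma}

\begin{proof}
Color $G$ properly with two colors. We first enclose each crossing. Take affine
coordinates in which the two crossing edges lie on the axes. For small
$\eta>0$, create the square with corners $(\pm\eta,\pm\eta)$, colored
alternately. The \emph{arm} of an endpoint $(\beta,0)$, $\beta>0$, is the
convex quadrilateral with corners $(\eta,\eta)$, $(\eta,-\eta)$, $(\beta,0)$,
and one of $(\beta/2,\pm3\eta/4)$. We choose the sign that puts this last
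corner between two corners of equal color, and give it the other color. The
other three arms are defined in the same way.

The square and its four arms form a \emph{star}. The square and two opposite
arms form a strictly convex octagon. Colors alternate along both boundaries.
For small $\eta$, a star meets other stars and other edges only in shared
vertices of $G$. Moreover, for nonadjacent $v,w$, the segment $vw$ leaves $v$
outside all stars. Hence for small $\rho_0$ the set $B$ avoids all stars and
edges.

Let $H$ be the plane graph formed by the uncrossed edges and the boundaries of
the stars. Enclose everything in a large triangle. Give its corners and the
points of $B$ the first color. Triangulate the part of this triangle outside
the stars, using all points and respecting $H$. Bisect each edge whose ends
have equal colors, and trisect every other edge.

If all sides of a triangle are bisected, join their midpoints to the centroid,
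which is the usual split into three convex quadrilaterals. Any other triangle
is an affine image of $(0,6),(-3,0),(3,0)$ with exactly the two sides at
$(0,6)$ trisected. Join a new point $(0,3)$ to $(\pm1,4)$ and to a new point
$(0,2)$, and join $(0,2)$ to $(\pm2,2)$ and $(0,0)$. This gives five strictly
convex quadrilaterals.

All edges of $H$ have been trisected, and we now restore them. In each triangle
at such an edge, push the two trisection points slightly into the triangle, and
fill the gap with a thin trapezoid. Also push the midpoints of the three outer
sides slightly outwards. Let $X$ be the resulting set of points. There are at
most $3m/4$ stars, so the triangulation has at most $n_0=7m+|B|+3$ vertices. We
added at most four points per edge and two per triangle, so $|X|\le17n_0$.

Given disjoint edges of $G$, only the stars remain to be filled. In each star
select one of the two crossing edges, namely the given one if there is one. Its
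ends have different colors, so it cuts its octagon into two convex polygons
with an even number of corners. Cut these into quadrilaterals by diagonals, and
use the other two arms as faces. All faces and the hull are strictly convex, so
small perturbations do no harm.
\end{proof}

Next we describe the clusters. Let $X$ be a finite set with a subset $V$ of
\emph{sites} in the interior of its hull, such that no site lies on a segment
between two other points of $X$. Each site $v$ comes with a line $\ell_v$
through $v$ that contains no other point of $X$, and with a direction vector
$e_v$ of this line. The open half-plane to the left of $\ell_v$ is the
\emph{front} of $v$. We picture $e_v$ pointing to the right and the front
above.

For small $\lambda>0$, replace each site $v$ by the \emph{chain} $C_v$ of the
points
\[
  s_j=v+\lambda j\,e_v+\lambda^2 j(K_v-j)\,e_v^{\perp},\qquad 0\le j\le K_v,
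\]
where $e_v^\perp$ is $e_v$ turned counterclockwise by a right angle. The chain
is strictly convex and bulges to the front. Its $j$th \emph{link} is the
segment $s_{j-1}s_j$. The other points of $X$ are called \emph{single}; we
allow them to move by $O(\lambda)$. Call the resulting set $P$, and let
$\bar p\in X$ denote the \emph{origin} of $p\in P$. For small $\lambda$ we have
the following.
\begin{itemize}
\item[(P1)] Three points whose origins are not collinear have the same
orientation as their origins.
\item[(P2)] For $i<j$, a point $p\notin C_v$ lies above the line $s_is_j$ if
$\bar p$ is in front of $v$, and below it otherwise.
\item[(P3)] A segment spanned by $P$ that meets the hull of $C_v$ has an end in
$C_v$. If a triangle $ps_is_j$ with $p\in P$ contains $q\in P$, then $\bar q$
lies on the segment $v\bar p$.
\end{itemize}
These are open conditions, so we can perturb $P$ into general position and keep
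them. We say that $p$ is in front of $v$ if $\bar p$ is. For such $p$, (P2)
implies that the line directed from $s_j$ to $p$ has the points of $C_v$ with
smaller index on its left and those with larger index on its right. In
particular, $s_j$ lies inside the triangle $ps_as_b$ whenever $a<j<b$.

\begin{lemma}\label{le:chain}
Let $P$ be as above.
\begin{itemize}
\item[(a)] No segment spanned by $P$ crosses a link, and every convex partition
of $P$ contains all links.
\item[(b)] In every convex partition, each $s_j$ with $0<j<K_v$ has a neighbor
in front of $v$.
\item[(c)] Let $i<j$, and let $p,q$ be in front of $v$, with origins on
different rays from $v$. Then $s_ip$ and $s_jq$ cross if and only if $\bar q$
is to the left of $\bar p$, as seen from $v$.
\end{itemize}
\end{lemma}

\begin{proof}
By (P3), a segment that crosses a link of $C_v$ has an end in $C_v$. Convexity
excludes that its other end is in $C_v$, and (P2) excludes that it is outside.
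So each link lies in a single face. It is not a diagonal of this face, because
every diagonal is crossed by another one. This proves (a). The interior point
$s_j$ has a neighbor strictly above the line $s_{j-1}s_j$, and no point of
$C_v$ is there; this gives (b). Part (c) follows from (P1) and (P2).
\end{proof}

\begin{theorem}\label{th:main}
It is NP-complete to decide whether a planar point set in general position has
a convex quadrangulation.
\end{theorem}

\begin{proof}
Membership in NP is clear. Let $G=(V,E)$ be a CDE instance with $m\ge4$
vertices, and set
\[
  N=17m^4,\qquad k=4N^2,\qquad K=m^2k .
\]
The vertices of $G$ are the sites. Choose each line $\ell_v$ so that it
contains no other site and all neighbors of $v$ are in front of $v$.

Consider two nonadjacent sites of which at least one is in front of the other.
Name them $v,w$ so that $w$ is in front of $v$, and call $(v,w)$ a
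\emph{blocked pair}; we use only one order for each pair. Let $(h,g)$ be the
affine coordinates in which $v=(0,0)$, $v+e_v=(1,0)$, and $w=(0,1)$, and let
$\kappa=|h(w+e_w)|$. For each \emph{mark} $j\in\{k,2k,\dots,m^2k\}$ create a
\emph{blocker} $v+\rho(w-v)$, where
\begin{equation}\label{eq:rho}
  0<\rho<\min\Bigl\{\rho_0,\ \frac1{2(\kappa+1)K}\Bigr\}.
\end{equation}
Choose distinct values $\rho$, one at a time, so that each blocker avoids all
lines $\ell_u$ and all lines spanned by sites and earlier blockers, except the
line $vw$ itself.

There are at most $m^4/2$ blockers, so Lemma~\ref{le:fill} gives a set $X$ of
at most $N$ points. Perturb its new points so that they avoid the lines
$\ell_u$ and belong to no collinear triple. Then every collinear triple of $X$
is contained in a set consisting of a blocked pair and its blockers.

Now replace the sites by chains with $K_v=K$, and shift the blocker of $(v,w)$
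with mark $j$ by $\lambda(j-\frac12)e_v$. For small $\lambda$ we get one more
property.
\begin{itemize}
\item[(P4)] Let $z$ be the blocker of $(v,w)$ with mark $j$, let $s_a\in C_v$,
and let $t\in C_w$. Then $g(s_a)<g(z)<g(t)$. The point $z$ is to the right of
the line directed from $s_a$ to $t$ if $a<j$, and to its left if $a\ge j$.
\end{itemize}
To see this, use the coordinates $(h/\lambda,g)$ and let $\lambda\to0$. The
points $s_a$, $z$, and $t$ tend to $(a,0)$, $(j-\frac12,\rho)$, and $(\theta,1)$
for some $|\theta|\le\kappa K$. At height $\rho$ the limiting line has abscissa
$a+\rho(\theta-a)$, which differs from $a$ by less than $\frac12$
by~\eqref{eq:rho}.

Finally, perturb the points into general position, keeping (P1)--(P4). We show
that the resulting set $P$ has a convex quadrangulation if and only if $G$ has
a solution.

\medskip
For the ``if'' part, extend a solution $M$ to a quadrangulation of $X$ as in
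Lemma~\ref{le:fill}. At each site $v$, let $vw$ be its edge in $M$. Choose an
edge $vx$ with $x$ below $\ell_v$, which exists because all angles at $v$ are
less than $\pi$. It is not an edge of $G$, so $x$ is single. The edges $vw$ and
$vx$ divide the faces at $v$ into a left and a right group. Replace $v$ by
$s_0$ in the left group and by $s_K$ in the right group. This opens a gap at
each of the two edges. Writing $t_0,\dots,t_K$ for the points of $C_w$, fill
the gaps with the quadrilaterals
\[
  s_{j-1}\,s_j\,t_{K-j}\,t_{K-j+1}\quad(1\le j\le K)
  \qquad\text{and}\qquad
  x\,s_{2i}\,s_{2i-1}\,s_{2i-2}\quad(1\le i\le K/2).
\]
The old faces remain strictly convex and counterclockwise by (P1). The new ones
are so by (P2) and the convexity of the chains. In the sum of the oriented
boundaries of all faces, everything cancels except the boundary of the hull.
Thus a generic point lies in exactly one face if it is in the hull, and in none
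otherwise. We have a convex quadrangulation of $P$.

\medskip
For the ``only if'' part, fix a convex quadrangulation of $P$. By
Lemma~\ref{le:chain}(a) it contains all links. For a site $v$, let $F_j$ be the
face on the front side of the $j$th link of $C_v$. Its other two corners are
outside $C_v$ and in front of $v$. We call $F_j$ a \emph{strip from $v$ to $w$}
if both are in $C_w$, and \emph{exceptional} if it is not a strip.

If $v$ is also in front of $w$, then a strip from $v$ to $w$ is a strip from
$w$ to $v$. Indeed, its corners in $C_w$ are consecutive, because a point of
$C_w$ between them would lie inside the face.

\emph{Step 1: A single point has few edges to the front of a chain.}
Let $z$ be single and in front of $v$, with edges to $s_a$ and $s_b$, $a<b$.
These two edges and the links between them bound a region that lies in the
triangle $zs_as_b$ and contains $F_{a+1}$. This face has a corner outside
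$C_v\cup\{z\}$. By (P3), its origin lies strictly between $v$ and $\bar z$.
Therefore:
\begin{quote}
$(*)$ The point $z$ is a blocker, and the interior of the triangle $zs_as_b$
contains another blocker of the same pair.
\end{quote}
The triangles for consecutive edges from $z$ to $C_v$ have disjoint interiors.
Hence $z$ has at most $N$ edges to $C_v$.

\emph{Step 2: Fewer than $k$ of the faces $F_j$ are exceptional.}
A face $F_j$ with a single corner has an edge from that corner to $C_v$. By
Step~1 there are at most $2N^2$ such faces.

For the others, number the sites in front of $v$ from left to right. Let $l_j$
and $r_j$ be the numbers of the sites whose chains contain the corners of $F_j$
adjacent to $s_{j-1}$ and to $s_j$, respectively. Lemma~\ref{le:chain}(c) gives
$l_j\le r_j$, and $r_j\le l_{j'}$ for $j'\ge j+2$. So $l_j<r_j$ holds for at
most $2m$ indices. In total there are at most $2N^2+2m<k$ exceptional faces.

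Lemma~\ref{le:chain}(c) also shows that a strip from $v$ whose index lies
between those of two strips to $w$ is itself a strip to $w$.

\emph{Step 3: Fewer than $k$ strips lead from a site to a given nonadjacent
site.}
By the symmetry noted above, it suffices to consider strips from $v$ to $w$ for
a blocked pair $(v,w)$. The index of such a strip is not a mark, since by (P4)
the strip would contain the corresponding blocker. So it is enough to show that
there are no such strips on both sides of a mark.

Otherwise, let $F_i$ and $F_{i'}$ be consecutive strips to $w$ with a mark $j$
between $i$ and $i'$, where $i<i'$. All faces with intermediate indices are
exceptional, so by Step~2 the mark $j$ is the only one in $[i,i']$. Let $z$ be
its blocker. Let $f$ be the edge of $F_i$ from $s_i$ to $C_w$, and let $f'$ be
the edge of $F_{i'}$ from $s_{i'-1}$ to $C_w$. By (P4), $z$ is to the right of
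$f$ and to the left of $f'$. Every other blocker of $(v,w)$ is to the left of
$f$ or to the right of $f'$.

The segment from $z$ to any of the following points crosses $f$ or $f'$:
\begin{itemize}
\item a point whose origin is off the line $vw$, by (P1) and (P4);
\item another blocker of $(v,w)$, by (P4);
\item a point $s_a$ with $a<i$ or $a>i'-1$, by (P2) and (P4).
\end{itemize}
So all neighbors of $z$ are in $C_w\cup\{s_i,\dots,s_{i'-1}\}$. A triangle
$zs_as_b$ with $i\le a<b\le i'-1$ lies weakly to the right of $f$ and weakly to
the left of $f'$, so it contains no other blocker of $(v,w)$. By $(*)$, the
point $z$ has at most one neighbor in $C_v$. Thus all its neighbors are in
$C_w\cup\{s_a\}$ for some $a$. By (P4), this set lies in a closed half-plane
bounded by the line $s_az$. Then the interior point $z$ has an angle of at
least $\pi$, a contradiction.

\emph{Step 4: The strips contain a solution.}
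Let $G'$ consist of the edges $vw$ of $G$ for which there is a strip from $v$
to $w$. By (P1), no two of them cross. By Steps 2 and 3, more than
$K-mk=(1-1/m)K$ strips lead from each site to its neighbors in $G'$.

Let $A$ be a nonempty subset of one color class. More than $(|A|-1)K$ strips
lead from $A$ to its neighbors in $G'$. Adjacent sites are in front of each
other, so each of these strips is also a strip from the neighbor. A site has at
most $K$ strips. Hence $A$ has at least $|A|$ neighbors in $G'$. This holds for
both classes, so $G'$ has a perfect matching by Hall's theorem. This matching
solves the CDE instance.
\end{proof}

The theorem also limits what can be done for the usual relaxations.

\begin{corollary}
Unless P=NP, neither of the following numbers can be approximated within any
factor in polynomial time: the fewest Steiner points that must be added to a
point set to admit a convex quadrangulation, and the fewest triangles in a
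convex partition into triangles and quadrilaterals.
\end{corollary}

\begin{proof}
Each number is zero exactly if the set has a convex quadrangulation.
\end{proof}

\subsection{Hardness of Minimum Convex Partition}

By Euler's formula, a convex partition of $n$ points with $L$ edges has $L-n+1$
bounded faces, so we may count edges. Lemma~\ref{le:chain}(b) asks for one edge
at each inner point of a chain. One edge can serve two points only if their
sites \emph{face each other}, that is, if each is in front of the other.
Blockers cannot stop a bundle when triangles are allowed. Instead we arrange
the lines $\ell_v$ so that only prescribed pairs can profit from facing each
other. This needs a more rigid auxiliary problem.

\begin{problem}
{\sc Grid Load Assignment} (GLA)

{\bf Given:} A finite subgraph of the square grid, with a weight in $\{1,2\}$
on each vertex and each edge.

{\bf Wanted:} A split of the weight of each edge into nonnegative integer
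shares for its two ends, such that no vertex receives more than its own weight,
and every vertex with both an east and a north edge receives the whole weight
of at least one of the two.
\end{problem}

\begin{lemma}\label{le:gla}
GLA is NP-complete.
\end{lemma}

\begin{proof}
Membership in NP is clear. Given a formula, join each variable node to two
literal nodes, and join each literal node to its clauses. This graph has
maximum degree three. It is planar, because any two of the three occurrences of
a variable are consecutive around it. Draw it with grid paths in a grid of
polynomial size~\cite{V}. Refine the grid by a constant factor and reroute the
paths near each node, so that variable nodes use their east and north edges and
no other node uses its north edge.

The edges and interior vertices of a path get weight 2 if it joins a variable
to a literal, and weight 1 otherwise. Variable and literal nodes get weight 2.
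A clause with $r$ literals gets weight $r-1$.

Given a satisfying assignment, direct the paths from each true literal to its
variable, and from the variable to its false literal. Direct the remaining
paths from false literals to their clauses, and from clauses to their true
literals. Give the weight of every edge to its head. No vertex receives too
much. A vertex with both an east and a north edge has degree two, and one of
the two edges points to it.

Conversely, in a solution each variable node is filled by one of its two edges.
The whole weight of the other edge goes to the next vertex and fills it, and so
on along the path, until a literal node is filled. Declare that literal false.
In the same way, each path from a false literal gives one unit to its clause. A
clause with $r$ literals therefore has at most $r-1$ false ones.
\end{proof}

\begin{theorem}\label{th:mcp}
It is NP-complete to decide whether a planar point set in general position has
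a convex partition with at most a given number of faces.
\end{theorem}

\begin{proof}
Membership in NP is clear; we reduce from GLA. Write $[x,z]$ for the point
$(x,z-x^2)$, and call $z$ its \emph{level}. A site $p=[x,z]$ with \emph{tilt}
$\sigma$ gets a line $\ell_p$ of slope $\sigma-2x$, with the front above. The
point $[x+\xi,z+\zeta]$ then lies at signed vertical distance
\begin{equation}\label{eq:dist}
  \zeta-\sigma\xi-\xi^2
\end{equation}
above $\ell_p$.

For a grid vertex $(i,j)$ let $x=2(i-j)$ and $z=-13(i+j)$, and create a
\emph{vertex site} $[x,z]$ with tilt $0$. If the vertex has an east edge,
create an \emph{edge site} $[x-1,z+2]$ with tilt $-9$. If it has a north edge,
create an edge site $[x+1,z+2]$ with tilt $9$. Sites inherit the weights. Join
each edge site to $[x,z]$ by a \emph{short} segment, and to the site of the
other end of its edge by a \emph{long} segment.

We first determine which sites face each other. For two vertex sites, the two
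distances~\eqref{eq:dist} are $\pm\zeta-\xi^2$, and one of them is negative.
Now take the site of an east edge and a vertex site at offset $(\xi,\zeta)$.
Here $\xi$ is odd, and the two distances are $\zeta+9\xi-\xi^2$ and
$-\zeta-\xi^2$. Their sum is negative unless $\xi\in\{1,3\}$.
\begin{itemize}
\item If $\xi=1$, then $\zeta\equiv-2\pmod{26}$, and both distances are
nonnegative only for $-8\le\zeta\le-1$.
\item If $\xi=3$, then $\zeta\equiv-15\pmod{26}$, and both distances are
nonnegative only for $-18\le\zeta\le-9$.
\end{itemize}
North edges are symmetric. So both distances are positive for the pairs joined
by a short or long segment. For every other pair that includes a vertex site,
one distance is negative.

We next determine the crossings. Relative to $[x,z]$, the long segment of an
east edge has levels $2,-5,-10,-13$ at the horizontal offsets $-1,0,1,2$. North
edges are mirror images. Consider the vertical slab between an even abscissa
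and an adjacent odd one, and measure levels from a position for a vertex site
on the even side. Up to adding the same multiple of 26 to both entries, every
segment that traverses the slab has one of the following pairs of levels on the
even and the odd side:
\[
  (-5,-10),\quad(-5,2),\quad(0,2),\quad(0,3).
\]
The list continues with $(21,16)$ and is nondecreasing in both entries, so
there is no crossing inside a slab. Its ties are the vertex site at level $0$,
the edge site at level $2$, and level $-5$. Thus two segments meet only in a
common endpoint, except that the long segments of the east and north edges of
one vertex cross properly.

All these facts survive a small perturbation. Add three single points that
enclose the sites. Perturb everything into general position, so that each
$\ell_v$ contains only $v$. Let $m$ be the number of sites, $W$ their total
weight, and $W'$ the total weight of the edge sites. Set
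\[
  D=6m+3,\qquad K=2D+1,\qquad L=2KW+m-KW'+D .
\]
Replace each site of weight $\omega$ by a chain with $K\omega+1$ links, and
hence with $K\omega$ inner points. We show that the resulting set $P$ has a
convex partition with at most $L$ edges if and only if the GLA instance has a
solution.

For the ``if'' part, note that the short and long segments with positive shares
do not cross. Replace a segment with share $a$ by $Ka$ disjoint segments
between inner points of the two chains. Along each chain, allot disjoint
intervals of inner points to these bundles in their angular order. By (P1),
(P2), and Lemma~\ref{le:chain}, these $KW'$ segments and the $KW+m$ links do
not cross. Extend them to a triangulation.

Keep the bundles, the links, and the three hull edges. For each of the
$KW-2KW'$ inner points outside the bundles, keep one edge to the front. By
(P2), all angles at inner points are now less than $\pi$. For each of the $2m$
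ends of chains, keep edges to three neighbors whose triangle contains it; these
exist by Carath\'eodory's theorem. No bounded face has a reflex angle, so this
is a convex partition. It has at most $L$ edges.

For the ``only if'' part, take a convex partition with at most $L$ edges. It
contains all links. Let each inner point select an edge to the front, and let
$\mu$ be the number of edges that are selected twice. Then
$(KW+m)+(KW-\mu)\le L$, so $\mu\ge KW'-D$.

The edges selected twice have distinct endpoints and join chains whose sites
face each other. Let $\mu_1$ of them join an edge site to a vertex site. The
other $\mu_2$ join two edge sites. Since $\mu_1+2\mu_2\le KW'$, we get
\[
  \mu_1=2\mu-(\mu_1+2\mu_2)\ \ge\ KW'-2D\ >\ K(W'-1).
\]
Let $S$ be the set of short and long segments represented by these $\mu_1$
edges. By (P1), $S$ has no crossings. Dividing the multiplicities by $K$ gives
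a flow along $S$ from edge sites to vertex sites that respects all weights and
has value greater than $W'-1$. By the integrality of maximum flows, there is an
integral one of value $W'$. It distributes the whole weight of every grid edge,
and it never uses the long segments of both the east and the north edge of a
vertex. So it solves the GLA instance.
\end{proof}

\section{Conclusions}

Unless P=NP, no polynomial-time algorithm recognizes the point sets that have a
convex quadrangulation, and general position does not make Minimum Convex
Partition tractable. Our point sets contain distances of very different
magnitudes, so it is natural to ask about evenly spread points. Our arguments
also do not cover partitions into convex pentagons, and they do not exclude a
polynomial-time approximation scheme for Minimum Convex Partition.

\end{document}
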